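\documentclass{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\def\R{\mathbb{R}}
\def\ii{\mathrm{i}}
\def\ind{\mathbf{1}}
\def\eps{\varepsilon}
\def\rv{r_{\mathrm{var}}}
\def\dH{\mathrm{d}_{\mathrm{H}}}
\def\dTV{\mathrm{d}_{\mathrm{TV}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the minimax rates for estimating\\ the null distribution in large-scale inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An empirical null $N(\theta,\sigma^2)$ is to be learned from $n$ Gaussian $z$-scores, up to $k<n/2$ of which have arbitrarily shifted means. Kotekal and Gao found the minimax rates for $\theta$ and $\sigma^2$ over this whole range. We give a short, self-contained proof of their result. One estimator, the sparsest model that passes a goodness-of-fit test, attains both rates in every regime without knowledge of $k$ or $\sigma$. Its analysis needs a fourth moment and a Gaussian tail bound; the rest is calculus with three explicit test functions. In the lower bounds, multiplying the priors by $e^{-x^2/2}$ reduces the divergence calculation to a one-line identity.
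\end{abstract}

\section{Introduction}

Suppose we observe
\begin{equation}\label{model}
X_j=\theta+\gamma_j+\sigma Z_j,\qquad j=1,\dots,n,
\end{equation}
with independent standard Gaussian $Z_j$. The location $\theta\in\R$, the scale $\sigma>0$ and the effects $\gamma\in\R^n$ are unknown. The only restriction is that the number $\|\gamma\|_0$ of nonzero effects is at most $k$, where $1\le k<n/2$. Write $P_{\theta,\gamma,\sigma}$ for the law of the data. Kotekal and Gao \cite{KG} determined how well $\theta$ and $\sigma^2$ can be estimated in this model. The purpose of this note is to prove their rates more simply.

\subsection{Robust statistics}

The observations with $\gamma_j\ne0$ may be regarded as outliers. When outliers are arbitrary, as in Huber's model \cite{Huber}, a location error of order $\sigma k/n$ is unavoidable \cite{CGR}. In \eqref{model} the outliers carry the same noise as the inliers, which makes better rates possible. Recent work on such mean-shift contamination treats high dimensions \cite{DIKP} and general noise laws \cite{DIKL}. The Fourier arguments of \cite{DIKL} are close to our subject. They take the noise law as known and determine the sample complexity up to a polynomial, so they do not give the sharp rates for all $k<n/2$.

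\subsection{Large-scale inference}

In multiple testing, $N(\theta,\sigma^2)$ is Efron's empirical null \cite{Efron}. Jin and Cai \cite{JC,CJ} estimated it from the empirical characteristic function, under regularity conditions on the effects. For arbitrary effects with $\theta=0$, Comminges, Collier, Ndaoud and Tsybakov \cite{CCNT} gave the lower bound for $\sigma^2$ and matched it for small $k/n$. The complete rates are from \cite{KG}, which reports that Carpentier and Verzelen independently found the location rate for small $k/n$. Wang, Chai and Gao \cite{WCG} have since studied adaptive confidence intervals when the nonnull proportion stays away from $1/2$.

The only proof we know of that addresses the whole range is that of \cite{KG}. Its upper bound combines a pilot variance estimator, two Fourier estimators and a kernel mode estimator, with Lepski's method for unknown $k$. Its location lower bound uses power series and estimates on Hermite and Laguerre polynomials. The analyses of the pilot and mode estimators are imported from \cite{KG2}, and the variance lower bound from \cite{CCNT}.

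\subsection{Main contribution}

Throughout, set
\[
\eps=\frac kn,\qquad d=n-2k,\qquad \rho=\frac dn=1-2\eps,\qquad \Lambda=n\eps^2\rho^2,
\]
and define
\begin{equation}\label{rates}
r^2=\log\Big(1+\frac n{d^2}\Big)+\frac{\eps^2}{\log(e+\Lambda)},
\qquad
\rv=\frac1{\sqrt n}+\frac{\eps}{\log(e+n\eps^2)}.
\end{equation}
We prove that $\sigma r$ and $\sigma^2\rv$ are the minimax rates for $\theta$ and $\sigma^2$ (Theorems \ref{thm:upper}, \ref{thm:lowerloc} and \ref{thm:lowervar}). Comparing the two summands in each formula recovers the expressions in \cite{KG}:
\[
r^2\asymp
\begin{cases}
1/n & \text{if } 1\le k\le\sqrt n,\\
\frac{k^2}{n^2}\log^{-1}\big(\frac{ek^2}{n}\big) & \text{if } \sqrt n<k\le \frac n4,\\
\log^{-1}\big(\frac{e(n-2k)^2}{n}\big) & \text{if } \frac n4<k\le \frac n2-\sqrt n,\\
\log\big(1+\frac{n}{(n-2k)^2}\big) & \text{if } \frac n2-\sqrt n<k<\frac n2,
\end{cases}
\qquad
\rv\asymp\frac{k}{n\log(1+k/\sqrt n)}.
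\]
In particular, $\theta$ can be estimated consistently exactly when $(n-2k)/\sqrt n\to\infty$.

Two devices shorten the proof. For the upper bound, we fit the whole model to the empirical distribution function in a weighted $L^4$ distance. The truth fits by Markov's inequality, and it remains to compare two models that both fit. That comparison is deterministic, so the test function may depend on both models. No pilot estimator, tuning frequency or empirical process bound is needed. For the lower bound, a Gaussian tilt of the priors bounds the Hellinger distance by a Gaussian average of their Fourier transforms, and no derivatives of the transforms have to be summed. Beyond textbook facts, no outside result is used.

\begin{remark}[Borrowed ideas]
Minimum distance estimation goes back to Wolfowitz \cite{Wolfowitz}, variance weighting to Anderson and Darling \cite{AD}, and taking the simplest model in a goodness-of-fit neighborhood to Donoho \cite{Donoho}. From \cite{KG} we take the separation of two candidate locations by a frequency chosen from their distance (see also \cite{DIKL}) and the use of more than one frequency for the variance. Comparing two wide windows is the principle of the mode estimator in \cite{KG2}.

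In the lower bounds, matching Fourier transforms near the origin follows \cite{CJ,CCNT,KG}, and a smooth cutoff is used for that purpose in \cite{DIKL}. Putting mass $2\eps^2$ on the rival location is from \cite{KG}. The two-block prior is from \cite{KG2,KG}, with independent coin flips here in place of a random subset.
\end{remark}

\subsection{Notation}

We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ when also $b\lesssim a$. Constants may depend on the error probability $\delta$ in upper bounds and are universal elsewhere. The variable $Z$ is standard Gaussian, with density $\varphi$ and distribution function $\Phi$; recall that $P\{|Z|\ge x\}\le e^{-x^2/2}$ for $x\ge0$. The Gaussian smoothing of a function $f$ is $f_s(x)=Ef(x+sZ)$. A measure is identified with its distribution function or density when convenient. We write $\hat\nu(\omega)=\int e^{\ii\omega x}\nu(dx)$, and $g_\pm$ for the positive and negative parts of $g$. The Hellinger distance is $\dH(p,q)=\|\sqrt p-\sqrt q\|_2$. It satisfies $\dTV\le\dH$ and $\dH^2\le\chi^2$, and $\dH^2$ is subadditive over products \cite[Section 2.4]{Tsybakov}.

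\section{A goodness-of-fit estimator}\label{sec:estimator}

The empirical distribution function $F_n$ of the data has expectation
\[
F_{\theta,\gamma,\sigma}(t)=\frac1n\sum_{j=1}^n\Phi\Big(\frac{t-\theta-\gamma_j}{\sigma}\Big),
\]
whose density we call $p_{\theta,\gamma,\sigma}$. If $\|\gamma\|_0\le k$, then for bounded $f$ and $x_0\in\R$,
\begin{equation}\label{split}
\int f(x-x_0)\,dF_{\theta,\gamma,\sigma}(x)=(1-\eps)f_\sigma(\theta-x_0)+\eps\cdot(\text{an average of $k$ values of } f_\sigma).
\end{equation}
The following consequence explains why the product $\eps\rho$ governs the location rate.

\begin{lemma}\label{lem:odd}
For $i=1,2$ let $H_i=F_{\theta_i,\gamma^{(i)},s_i}$ with $\|\gamma^{(i)}\|_0\le k$. Let $f$ be bounded and odd almost everywhere, and put $M_i=\sup f_{s_i}$. Suppose $x_1+x_2=\theta_1-\theta_2$ and $f_{s_i}(x_i)\ge2\eps M_i$ for $i=1,2$. Then, with $x_0=\theta_1-x_1=\theta_2+x_2$,
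\[
\int f(x-x_0)\,d(H_1-H_2)(x)\ge\eps\rho\,(M_1+M_2).
\]
\end{lemma}

\begin{proof}
Each $f_{s_i}$ is odd, so $|f_{s_i}|\le M_i$. By \eqref{split}, the integral against $H_1$ is at least $(1-\eps)2\eps M_1-\eps M_1=\eps\rho M_1$. Likewise, the integral against $H_2$ is at most $-\eps\rho M_2$.
\end{proof}

Distant locations thus force distinct distribution functions, which suggests fitting $F_n$. Fix $\delta\in(0,1)$. Call a triple $(\theta,\gamma,\sigma)\in\R\times\R^n\times(0,\infty)$ \emph{accepted} if
\begin{equation}\label{accept}
\int_\R\frac{(F_n-F_{\theta,\gamma,\sigma})^4}{\sigma p_{\theta,\gamma,\sigma}+1/n}\,dt<\frac{24\sigma}{\delta n^2}
\qquad\text{and}\qquad
\max_j|X_j-\theta-\gamma_j|<2\sigma\sqrt{\log n}.
\end{equation}
Let $(\hat\theta,\hat\gamma,\hat\sigma)$ be an accepted triple with the fewest nonzero effects, or $(0,0,1)$ if no triple is accepted.\footnote{The accepted set is open, by dominated convergence, so the minimum is attained at a rational triple. Taking the first such triple in a fixed enumeration makes the estimator measurable.} The denominator in \eqref{accept} demands a closer fit where observations are scarce. The fourth power makes the expectation of the integral bounded uniformly in $\gamma$.

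\begin{theorem}\label{thm:upper}
For every $\delta\in(0,1)$ there are $C$ and $n_0$ such that, for all $n\ge n_0$ and $1\le k<n/2$,
\[
\inf_{\theta\in\R,\ \|\gamma\|_0\le k,\ \sigma>0}P_{\theta,\gamma,\sigma}\Big\{|\hat\theta-\theta|\le C\sigma r\ \text{ and }\ |\hat\sigma^2-\sigma^2|\le C\sigma^2\rv\Big\}\ge1-\delta.
\]
\end{theorem}

\begin{remark}[Computation]
This estimator differs from those of \cite{KG}. It serves to establish the minimax rates, and we do not claim that it can be computed in polynomial time.
\end{remark}

\section{Lower bounds}

Both lower bounds rest on one lemma. For a nonzero finite positive measure $A$ on $\R$, let $A^\circ$ be the probability measure proportional to $e^{-x^2/2}A(dx)$.

\begin{lemma}\label{lem:tilt}
Let $A,B$ be nonzero finite positive measures with $A+B\ge\frac12(\delta_\mu+\delta_{-\mu})$ for some $|\mu|\le\frac12$. Then
\[
\dH^2(A^\circ*\varphi,\,B^\circ*\varphi)\le32\,E|\hat A(Z)-\hat B(Z)|^2.
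\]
\end{lemma}

\begin{proof}
The density $A^\circ*\varphi$ is proportional to $p_A(z)=\varphi(z)\int e^{xz-x^2}A(dx)$, and similarly for $B$. With $\nu=A-B$, Fubini's theorem gives
\begin{equation}\label{identity}
\int\frac{(p_A-p_B)^2}{\varphi}=\iint e^{(x+y)^2/2-x^2-y^2}\,d\nu\,d\nu=\iint e^{-(x-y)^2/2}\,d\nu\,d\nu=E|\hat\nu(Z)|^2.
\end{equation}
By hypothesis, $p_A(z)+p_B(z)\ge e^{-\mu^2}\cosh(\mu z)\varphi(z)\ge\varphi(z)/2$. Hence $U=\sqrt{p_A}$ and $V=\sqrt{p_B}$ satisfy $\|U-V\|_2^2\le2E|\hat\nu(Z)|^2$, and one of them, say $U$, has norm at least $1/2$. Finally,
\[
\big\|U/\|U\|_2-V/\|V\|_2\big\|_2\le2\|U-V\|_2/\|U\|_2\le4\|U-V\|_2.\qedhere
\]
\end{proof}

Without the tilt, \eqref{identity} is the usual second moment computation \cite{IS}, with kernel $e^{xy}$. The tilt makes the kernel translation invariant. It costs little, because it barely changes atoms near the origin and only shrinks the remaining mass.

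\subsection{Location estimation}

The bound holds even when the variance is known, so by scaling we take $\sigma=1$.

\begin{theorem}\label{thm:lowerloc}
There is a universal $c>0$ such that, for all $1\le k<n/2$,
\[
\inf_{\tilde\theta}\ \sup_{\theta\in\R,\ \|\gamma\|_0\le k}P_{\theta,\gamma,1}\{|\tilde\theta-\theta|>cr\}\ge\frac18.
\]
\end{theorem}

Each summand of $r^2$ has its own pair of priors. For the first, half of the means sit at $\mu$, half sit at $-\mu$, and a few are moved across to decide the majority. For the second, we remove the low frequencies from $\delta_\mu-\delta_{-\mu}$ and apply Lemma \ref{lem:tilt}.

\subsection{Variance estimation}

Removing the low frequencies from $\delta_0-N(0,u)$ instead gives the bound of \cite{CCNT}, which holds even when the location is known.

\begin{theorem}\label{thm:lowervar}
There is a universal $c>0$ such that, for all $1\le k<n/2$,
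\[
\inf_{\tilde\sigma^2}\ \sup_{\|\gamma\|_0\le k,\ \sigma>0}P_{0,\gamma,\sigma}\{|\tilde\sigma^2-\sigma^2|>c\sigma^2\rv\}\ge\frac18.
\]
\end{theorem}

Both theorems are proved in Appendix \ref{app}.

\section{Discussion}

\subsection{Adaptation and total variation}

The estimator does not involve $k$. Theorem \ref{thm:upper} therefore already gives adaptation over all $k<n/2$.

It also gives the rate $\min(1,r)$ for estimating $N(\theta,\sigma^2)$ in total variation. The upper bound follows from Pinsker's inequality and $\rv\lesssim r$. For the lower bound, the two nulls $N(\pm\mu,1)$ constructed in Appendix \ref{app}, with $\mu\gtrsim r$, are at distance $\gtrsim\min(1,r)$, and Lemma \ref{lem:lecam} applies.

\subsection{Two steps of the earlier proof}

Two steps in the arXiv version of \cite{KG} cannot be used as written, and our argument avoids both. First, the Fourier upper bounds there use the event that the empirical characteristic function is within $L/\sqrt n$ of its mean at every real frequency. That supremum is at least $1$, since the empirical function is almost periodic and equals $1$ at the origin, while its mean vanishes at infinity.

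Second, Proposition B.2 there bounds a $\chi^2$-divergence through $\int(f_1-f_0)^2/\varphi$, where $f_1\ne f_0$ have Fourier transforms that agree on an interval. This integral is infinite, for otherwise $\hat f_1-\hat f_0$ would be entire and hence zero. Our theorems show that neither point affects the minimax rates.

\section{Proofs}

This section proves Theorem \ref{thm:upper}. Throughout, $n$ is large in terms of $\delta$.

\subsection{Reduction to a deterministic comparison}

Write $F$ and $p$ for the distribution function and density at the true parameters. Fix $t$ and let $z_j=(t-\theta-\gamma_j)/\sigma$. Then $n(F_n-F)(t)$ is a sum of independent centered indicators, with variance
\[
V\le\sum_j\Phi(-|z_j|)\le2\sum_j\varphi(z_j)=2n\sigma p(t).
\]
Its fourth moment is at most $3V^2+V\le12n^2\sigma p(t)\,(\sigma p(t)+1/n)$. So the integral in \eqref{accept} has expectation at most $12\sigma/n^2$. By Markov's inequality and a union bound for the residuals, the truth is accepted with probability at least $1-\delta/2-1/n\ge1-\delta$. In that case $\|\hat\gamma\|_0\le k$.

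It now suffices to show that any two accepted triples $(\theta_i,\gamma^{(i)},\sigma_i)$ with $\|\gamma^{(i)}\|_0\le k$ satisfy
\begin{equation}\label{goal}
|\sigma_1^2-\sigma_2^2|\lesssim\max(\sigma_1,\sigma_2)^2\,\rv,\qquad|\theta_1-\theta_2|\lesssim\max(\sigma_1,\sigma_2)\,r.
\end{equation}
Indeed, $\rv\lesssim1/\log n$ uniformly in $k$, so the first bound forces $\hat\sigma\le2\sigma$, and the theorem follows.

We make two normalizations. Since \eqref{accept} is invariant under a common rescaling of data and parameters, assume $\max(\sigma_1,\sigma_2)=1$. Assume also $n\eps^2\ge4C_0$, where $C_0$ is a large constant depending on $\delta$. This loses nothing: raising a smaller $k$ to $\lceil2\sqrt{C_0n}\rceil$ preserves the hypothesis and leaves both rates of order $n^{-1/2}$.

Let $F_i,p_i$ belong to the two triples, and put $w=p_1+p_2+1/n$. By \eqref{accept} and $(x+y)^4\le8(x^4+y^4)$, we have $\int(F_1-F_2)^4/w\lesssim n^{-2}$. Smoothing turns this into a pointwise bound. Set
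\[
H_i=F_i*\varphi=F_{\theta_i,\gamma^{(i)},s_i},\qquad h_i=p_i*\varphi,\qquad s_i^2=1+\sigma_i^2\in[1,2].
\]
By Jensen's inequality, Cauchy--Schwarz and $\varphi^2\le\varphi$, for every $t$,
\begin{equation}\label{local}
\begin{aligned}
|H_1(t)-H_2(t)|^4&\le\big[\big((F_1-F_2)^2*\varphi\big)(t)\big]^2\\
&\le(w*\varphi)(t)\int\frac{(F_1-F_2)^4}{w}\lesssim\frac{h_1(t)+h_2(t)+1/n}{n^2}.
\end{aligned}
\end{equation}
Since $h_i\le1$, this gives $\Delta:=\sup|H_1-H_2|\lesssim n^{-1/2}$. Integrating by parts, for smooth bounded $f$ and any $x_0$,
\begin{equation}\label{global}
\Big|\int f(x-x_0)\,d(H_1-H_2)(x)\Big|\lesssim\frac{\|f'\|_1}{\sqrt n}.
\end{equation}
We apply this to Gaussian-windowed waves. If $f(x)=e^{\ii\omega x-x^2/(2b^2)}$ with $\omega\ge0$ and $b>0$, and $\kappa=b^2/(b^2+s^2)$, direct integration gives
\begin{equation}\label{wave}
f_s(x)=\sqrt\kappa\,e^{-\kappa s^2\omega^2/2}\,e^{\ii\kappa\omega x-\kappa x^2/(2b^2)},\qquad\|f'\|_1\le3(1+b\omega).
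\end{equation}

\subsection{Variance estimation}

Label the triples so that $u=s_2^2-s_1^2=\sigma_2^2-\sigma_1^2\ge0$. Apply \eqref{wave} with $b=s=s_1$ and frequency $2\omega$. It shows that $\cos(\omega x)e^{-x^2/(4s_1^2)}$ equals $f_{s_1}$ for some $f$ with $\|f'\|_1\lesssim e^{3\omega^2}$. By linearity, for each $\tau>0$ there is an $f$ with $\|f'\|_1\lesssim e^{12\tau^2}$ and
\[
f_{s_1}(x)=\big(\tfrac38+\tfrac12\cos\tau x+\tfrac18\cos2\tau x\big)e^{-x^2/(4s_1^2)}=\cos^4(\tau x/2)\,e^{-x^2/(4s_1^2)}.
\]
This function is nonnegative and equals $1$ at the origin, so $\int f(x-\theta_1)\,dH_1\ge1-\eps$ by \eqref{split}. On the other hand, for every $x$,
\[
f_{s_2}(x)=Ef_{s_1}(x+\sqrt uZ)\le E\cos^4\big(\tau(x+\sqrt uZ)/2\big)\le\tfrac38+\tfrac58e^{-u\tau^2/2},
\]
and so the same bound holds for $\int f(x-\theta_1)\,dH_2$. Now \eqref{global} yields
\[
\tfrac58\big(1-e^{-u\tau^2/2}\big)\le\eps+Cn^{-1/2}e^{12\tau^2}.
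\]
Take $\tau^2=\frac1{48}\log(n\eps^2)$. The last term becomes $C\eps(n\eps^2)^{-1/4}$, which is at most $\eps/8$ for large $C_0$. Thus $1-e^{-u\tau^2/2}\le\frac95\eps\le\frac9{10}$, and so $u\lesssim\eps/\tau^2\lesssim\rv$. This is the first bound in \eqref{goal}.

\subsection{Location estimation}

Relabel so that $D=\theta_1-\theta_2>0$; there is nothing to prove if $D=0$. In both cases below, the intermediate value theorem supplies a test function for Lemma \ref{lem:odd}.

\medskip\noindent\textbf{Case 1: $\Lambda\ge C_0$.}
Let $\ell=D/(2\eps)$, $b=\ell+2$ and $f(x)=\sin(\omega x)e^{-x^2/(2b^2)}$, with $\omega>0$ to be chosen. By \eqref{wave}, $f_{s_i}$ is a positive multiple of
\[
\sin(\kappa_i\omega x)\,e^{-\kappa_ix^2/(2b^2)},\qquad\kappa_i=\frac{b^2}{b^2+s_i^2}\in[\tfrac12,1].
\]
The envelope decreases in $|x|$, so the global maximum lies in the first quarter period. Differentiating, it is attained at the unique root $a_i\in(0,\pi/(2\kappa_i\omega))$ of
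\[
a\tan(\kappa_i\omega a)=\omega b^2.
\]
This root is continuous in $\omega$ and less than $\pi/\omega$. At $\omega=1/b$ it exceeds $b/2$, because $\tan(1/2)<2$. Hence $a_1+a_2>\ell$ at $\omega=1/b$, and $a_1+a_2<\ell$ at $\omega=2\pi/\ell$. Choose $\omega\in[1/b,2\pi/\ell]$ with $a_1+a_2=\ell$.

The points $x_i=2\eps a_i$ sum to $D$. Since $f_{s_i}(x)/x$ decreases on $(0,a_i]$, they satisfy $f_{s_i}(x_i)\ge2\eps M_i$. Moreover $M_i\ge f_{s_i}(1/\omega)\gtrsim e^{-\omega^2}$ because $b\omega\ge1$, and $\|f'\|_1\lesssim1+\omega$ because $b\omega\le2\pi+2\omega$. Lemma \ref{lem:odd} and \eqref{global} give
\[
\sqrt\Lambda=\sqrt n\,\eps\rho\lesssim(1+\omega)e^{\omega^2}\lesssim e^{2\omega^2}.
\]
For large $C_0$ this implies $\omega^2\ge\frac18\log\Lambda$. Therefore $D=2\eps\ell\le4\pi\eps/\omega\lesssim r$.

\medskip\noindent\textbf{Case 2: $\Lambda<C_0$.}
Since $n\eps^2\ge4C_0$, we have $\rho<1/2$. Thus $\eps>1/4$, $d\lesssim\sqrt n$ and $r\gtrsim1$. Because $2k<n$, some index $j$ has $\gamma^{(1)}_j=\gamma^{(2)}_j=0$, and the second condition in \eqref{accept} gives $D\le4\sqrt{\log n}$. This is $\lesssim r$ when $d\le n^{2/5}$. We may therefore assume $d>n^{2/5}$, and also $D\ge20$.

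Take $f=\ind_{(0,L]}-\ind_{(-L,0]}$. Then
\[
f_s'(x)=\frac2s\,\varphi(x/s)\Big(1-e^{-L^2/(2s^2)}\cosh(xL/s^2)\Big).
\]
So on $(0,\infty)$ the odd function $f_{s_i}$ rises to its maximum and then decreases to zero. The maximizer $a_i$ solves $\cosh(a_iL/s_i^2)=e^{L^2/(2s_i^2)}$ and is continuous in $L$. From $e^y/2\le\cosh y\le e^y$ we get $L/2\le a_i\le L/2+2/L$. Hence some $L\in[D-1,D]$ has $a_1+a_2=D$. For this $L$,
\[
M_i\ge f_{s_i}(L/2)\ge1-2P\{\sqrt2|Z|\ge L/2\}\ge\tfrac12.
\]
With $G=H_1-H_2$ and $x_i=a_i$, Lemma \ref{lem:odd} reads
\[
G(x_0+L)-2G(x_0)+G(x_0-L)\ge\eps\rho\ge\rho/4.
\]
So $|G(t)|\ge\rho/16$ at one of these three points $t$. Its distance from each $\theta_i$ is at least $L/2-1>D/4+1$.

Both densities are small at $t$. Indeed, the intervals $J_i=[\theta_i-D/4,\theta_i+D/4]$ are disjoint and miss $[t-1,t+1]$. The null components alone give $H_i(J_i)\ge\frac12(1-e^{-D^2/64})$, and $H_1,H_2$ differ by at most $2\Delta$ on any interval. Therefore
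\[
h_i(t)\le H_i([t-1,t+1])\le1-H_i(J_1)-H_i(J_2)\le e^{-D^2/64}+2\Delta.
\]
The first inequality holds for each Gaussian component, because $\int_{-1}^1\cosh(xy/s^2)e^{-y^2/(2s^2)}\,dy\ge1$ for all $x$ and all $s\ge1$. Substituting into \eqref{local} gives
\[
d^4/n^2=n^2\rho^4\lesssim e^{-D^2/64}+n^{-1/2}.
\]
The left side exceeds $n^{-2/5}$, so for large $n$ the term $n^{-1/2}$ can be absorbed. Taking logarithms, $D^2\le128\log(n/d^2)+C\lesssim r^2$. This proves \eqref{goal} and Theorem \ref{thm:upper}. \qed

\appendix
\section{Lower bounds}\label{app}

We use Le Cam's method in the following form.

\begin{lemma}\label{lem:lecam}
For $i=1,2$ fix $(\theta_i,\sigma_i)$ and a prior under which the means $\theta_i+\gamma_j$ are independent. Let $P_{ij}$ be the resulting law of $X_j$. Suppose that
\[
\text{(a) each prior gives } \{\|\gamma\|_0>k\} \text{ probability at most } \tfrac18,
\qquad
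\text{(b) } \sum_j\dH^2(P_{1j},P_{2j})\le\tfrac14.
\]
Then $\max_i\sup_{\|\gamma\|_0\le k}P_{\theta_i,\gamma,\sigma_i}(E_i)\ge\frac18$ for any events with $E_1\cup E_2=\R^n$. Condition (a) holds if each mean equals $\theta_i$ with probability at least $1-\eps+t$, where $t\ge\sqrt{2/n}$.
\end{lemma}

\begin{proof}
By (b), the two laws of the data are within $1/2$ in total variation. So for some $i$, the $i$th law gives $E_i$ probability at least $1/4$. By (a), effects with $\|\gamma\|_0>k$ contribute at most $1/8$ of this. The last claim is Chebyshev's inequality, since $(n/4)/(nt)^2\le1/8$.
\end{proof}

We take $E_i$ to be the event that the estimator misses the $i$th target by at least half the distance between the two targets.

Fix a smooth even $\zeta$ with $\ind_{[-1,1]}\le\zeta\le\ind_{[-2,2]}$. Suppose $\psi$ is smooth, $\psi(-\xi)=\overline{\psi(\xi)}$, and $|\psi|,|\psi'|,|\psi''|\le\beta$ on $[-2,2]$. Then for each $\tau>0$ there is a real function $g$ with
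\begin{equation}\label{cutoff}
\hat g(\omega)=\psi(\omega/\tau)\,\zeta(\omega/\tau),\qquad\|g\|_1\lesssim\beta.
\end{equation}
For $\tau=1$, two integrations by parts in the inversion formula give $|g(x)|\lesssim\beta/(1+x^2)$. Passing to $\tau g(\tau x)$ preserves the $L^1$ norm. We also use
\begin{equation}\label{tail}
E\big[(Z^2+Z^4)\ind_{\{|Z|>\tau\}}\big]\le e^{-\tau^2/4}E\big[(Z^2+Z^4)e^{Z^2/4}\big]\lesssim e^{-\tau^2/4}.
\end{equation}
Below, $c$ is a sufficiently small universal constant.

\subsection{Proof of Theorem \ref{thm:lowerloc}}

We verify (a) and (b) with $\theta_1=\mu$, $\theta_2=-\mu$ and $\sigma_1=\sigma_2=1$, once for each summand of $r^2$. The larger of the two values of $\mu$ then satisfies $\mu\gtrsim r$.

\medskip\noindent\textbf{The first summand.}
Let $m=\lfloor n/2\rfloor$, $q=\min(1,16d/m)$ and $4\mu^2=\log(1+1/(4nq^2))$. Start with $m$ means at $\mu$, another $m$ at $-\mu$, and one at $0$ if $n$ is odd. Under prior $i$, move each mean at $-\theta_i$ to $\theta_i$ independently with probability $q$.

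Then $\|\gamma\|_0=n-m-S$ with $S\sim\mathrm{Binomial}(m,q)$. If $q=1$, this is at most $1\le k$. Otherwise it exceeds $k$ only if $S<\lceil d/2\rceil\le d$, which by Chebyshev's inequality has probability at most $16d/(15d)^2<1/8$. So (a) holds.

For each of the $2m$ coordinates, one of $P_{1j},P_{2j}$ is $N(\pm\mu,1)$ and the other is $(1-q)N(\pm\mu,1)+qN(\mp\mu,1)$. The $\chi^2$-divergence of the latter from the former is $q^2(e^{4\mu^2}-1)=1/(4n)$, so (b) holds. Since $q\le48d/n$, we have $\mu^2\gtrsim\log(1+n/d^2)$.

\medskip\noindent\textbf{The second summand.}
If $\Lambda<8$, then $\eps^2\le\min(1,8n/d^2)\lesssim\log(1+n/d^2)$, and the first construction suffices. Let $\Lambda\ge8$, $\tau^2=4\log\Lambda$ and $\mu=c\eps/\tau$. By \eqref{cutoff} with $\psi(\xi)=2\ii\sin(c\eps\xi)$, there is a real $g$ with $\hat g(\omega)=2\ii\sin(\mu\omega)\zeta(\omega/\tau)$ and $\|g\|_1\le\eps/8$. Put $\lambda=1-4\eps^2\le2\rho$ and
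\[
A=(1-2\eps^2)\delta_\mu+2\eps^2\delta_{-\mu}+\lambda g_-,\qquad
B=(1-2\eps^2)\delta_{-\mu}+2\eps^2\delta_\mu+\lambda g_+.
\]
Draw the means independently from $A^\circ$ under the first prior and from $B^\circ$ under the second. Both $A^\circ(\{\mu\})$ and $B^\circ(\{-\mu\})$ are at least
\[
\frac{1-2\eps^2}{1+e^{\mu^2/2}\lambda\|g\|_1}\ge1-2\eps^2-\frac{\eps\rho}2=1-\eps+\frac{\eps\rho}2,
\]
which gives (a) because $\Lambda\ge8$. Next, $A-B=\lambda(\delta_\mu-\delta_{-\mu}-g)$, so
\[
|\hat A(\omega)-\hat B(\omega)|=2\lambda|\sin(\mu\omega)|\,(1-\zeta(\omega/\tau))\le4\rho\mu|\omega|\ind_{\{|\omega|>\tau\}}.
\]
By Lemma \ref{lem:tilt} and \eqref{tail}, the sum in (b) is $\lesssim n\rho^2\mu^2e^{-\tau^2/4}\le c^2$. Thus (b) holds, and $\mu^2\asymp\eps^2/\log(e+\Lambda)$. \qed

\subsection{Proof of Theorem \ref{thm:lowervar}}

Suppose first that $n\eps^2\ge8$. Let $\tau^2=4\log(n\eps^2)$, $u=c\eps/\tau^2$ and $v=u/(1+u)$. By \eqref{cutoff} with $\psi(\xi)=e^{c\eps\xi^2/2}-1$, there is a real $g$ with $\hat g(\omega)=(e^{u\omega^2/2}-1)\zeta(\omega/\tau)$ and $\|g\|_1\le\eps/2$. Put
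\[
A=\delta_0+g_-*N(0,u),\qquad B=(\delta_0+g_+)*N(0,u).
\]
Multiplying $N(y,u)$ by $e^{-x^2/2}$ gives $(1+u)^{-1/2}e^{-y^2/(2+2u)}N(y/(1+u),v)$. Hence $B^\circ=Q*N(0,v)$ for a probability measure $Q$, and both $Q(\{0\})$ and $A^\circ(\{0\})$ are at least $1/(1+\|g\|_1)\ge1-\eps/2$.

Take $\theta_1=\theta_2=0$. Under the first prior, draw the means from $A^\circ$ and let $\sigma_1^2=1$. Under the second, draw them from $Q$ and let $\sigma_2^2=1+v$. Then (a) holds, and the laws of $X_j$ are $A^\circ*\varphi$ and $B^\circ*\varphi$. Moreover,
\[
|\hat A(\omega)-\hat B(\omega)|=(1-e^{-u\omega^2/2})(1-\zeta(\omega/\tau))\le u\omega^2\ind_{\{|\omega|>\tau\}}.
\]
By Lemma \ref{lem:tilt} with $\mu=0$ and \eqref{tail}, the sum in (b) is $\lesssim nu^2e^{-\tau^2/4}\le c^2$, so (b) holds. The two variances lie in $[1,2]$ and differ by $v\asymp\eps/\log(e+n\eps^2)$.

For any $k$, the same construction with $g=0$ and $u=c/\sqrt n$ has no nonzero effects and satisfies $|\hat A(\omega)-\hat B(\omega)|\le u\omega^2$. So (a) and (b) hold with $v\asymp n^{-1/2}$. This gives the first summand of $\rv$, which dominates when $n\eps^2<8$. \qed

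\end{document}
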